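\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Fair division with multiple pieces by rounding]{Fair division with multiple pieces by rounding the cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the three fair division theorems of Nyman, Su and Zerbib. If $p\le n$ players each choose $k$ of the $n$ pieces of a cake, then some division satisfies at least $\frac{p}{k^2-k+1}$ of them. If $p\le k(n-1)+1$ players each choose one of $n$ pieces in each of $k$ cakes, then some division satisfies at least $\frac{p}{k(k-1)}$ of them. Both bounds hold without the original divisibility assumptions. Finally, if $p\ge k(n-1)+1$ employees each choose one of $n$ shifts on each of $k$ days, then in some partition at most $n(1+\ln k)$ of them cover all shifts, and $n$ do so when $k=2$. The proof lets each player round the cuts in a slightly different way and then applies Brouwer's fixed point theorem. It uses no triangulation and no KKM-type theorem, and assumes nothing from hypergraph theory.
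\end{abstract}

\maketitle

\section{Introduction}

Suppose every guest at a party is promised several slices of cake, and each guest has opinions about which slices go well together. How many guests can the host please at once? And if several working days are to be cut into shifts, how few employees can staff them, when each must be given a favorite schedule?

When every player takes one piece of one cake, all players can be satisfied (see, e.g., \cite{Su}). Cloutier, Nyman and Su \cite{CNS} found that this can fail for two players and two cakes. Nyman, Su and Zerbib \cite{NSZ} then answered both questions above with three general bounds. Their proofs assign the vertices of a barycentric subdivision to the players and apply a different topological result to each problem: Shapley's KKMS theorem, Komiya's theorem, and a dual form of the polytopal Sperner lemma. Theorems of F\"uredi, Lov\'asz and Gallai complete the arguments.

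The shortest route we know to the two cake theorems is that of Frick and Zerbib \cite{FZ}. They prove a colorful Komiya theorem by barycentric subdivision and a mapping degree argument, and combine it with F\"uredi's theorem in the parallel setting of $d$-intervals. McGinnis and Zerbib \cite{MZ} and McGinnis \cite{McG} weakened the hypotheses for several cakes, using more elaborate triangulations. Aharoni et al.\ \cite{ABBSZ} obtained further bounds from fractionally balanced hypergraphs and the topological Hall theorem. See \cite{survey} for a survey.

In this paper we derive all three main theorems of \cite{NSZ} from one direct application of Brouwer's theorem. We begin with the model.

A \emph{division} of the cake $[0,1]$ into $n$ pieces is given by cuts $0=t_0\le t_1\le\dots\le t_n=1$. As in \cite{NSZ}, a piece may have length zero, and it is then called \emph{empty}. A division of several cakes consists of a division of each. Pieces are named by their cake and their position in it, and a \emph{selection} is a set of pieces. In each division, each player \emph{accepts} certain selections, which we think of as her favorites. Her preferences are \emph{closed} if, for every selection, the divisions in which she accepts it form a closed set.

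A selection is \emph{hungry} in a given division if, whenever it contains an empty piece, it also contains all non-empty pieces of the same cake. A player is \emph{hungry} if in every division she accepts at least one hungry selection. This holds for the players of \cite{NSZ}, who never take an empty piece in preference to a non-empty one.

The first theorem concerns a single cake. It includes the case where every acceptable selection has exactly $k$ pieces.

\begin{theorem}\label{one}
A cake is to be cut into $n$ pieces for $p\le n$ hungry players with closed preferences, who accept only selections of at least one and at most $k$ pieces. Then in some division at least $\lceil\frac{p}{k^2-k+1}\rceil$ players accept pairwise disjoint selections.
\end{theorem}

The proof is in Section \ref{sec:one}. The second theorem, proved in Section \ref{sec:many}, concerns several cakes.

\begin{theorem}\label{many}
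Each of $k\ge2$ cakes is to be cut into $n$ pieces for $p\le k(n-1)+1$ hungry players with closed preferences, who accept only selections of one piece per cake. Then in some division at least $\lceil\frac{p}{k(k-1)}\rceil$ players accept pairwise disjoint selections.
\end{theorem}

In \cite{NSZ} these bounds are obtained when $p$ divides $n$ and $k(n-1)+1$, respectively, and otherwise the denominators are doubled. We avoid this loss simply by leaving surplus pieces empty instead of duplicating players.

In the third theorem the cakes are days and the pieces are shifts.

\begin{theorem}\label{shifts}
Each of $k$ days is to be cut into $n$ shifts for $p\ge k(n-1)+1$ employees with closed preferences, who accept only selections of one shift per day. Suppose that in every division each employee accepts a selection that uses an empty shift on every day that has one. Then in some division at most $n(1+\ln k)$ employees, each given one acceptable selection, cover all $kn$ shifts. For $k=2$, there is such a cover by $n$ employees.
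\end{theorem}

We prove this in Section \ref{sec:shifts}. Reading days as buildings and lengths as rents, the case $k=2$ is the rent division corollary of \cite{NSZ}.

All three theorems come from the following statement, which says that the players can be weighted so that no piece is in high demand.

\begin{theorem}\label{demand}
Let $1\le q\le n$ be integers. Each of $c$ cakes is to be cut into $n$ pieces for $p>c(q-1)$ hungry players with closed preferences, who accept only selections with at most $s$ pieces in each cake. Then there are a division, a selection $e_i$ accepted in it by each player $i$, and weights $w_1,\dots,w_p\ge0$ of sum $1$, such that
$$\sum_{i:\,v\in e_i}w_i\le\frac sq\qquad\text{for every piece }v.$$
\end{theorem}

This is a relative of the colorful Komiya theorem of \cite{FZ}. Our simplification lies in how it is proved and used, and has three parts.

First, no triangulation is needed. Each player rounds the cuts before choosing, and has weight zero where her rounding jumps. The jumps of different players occur at different places, and there are more players than moving cuts, so some player always has positive weight. The weighted demand is therefore continuous, and Brouwer's theorem applies to it.

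Second, Theorem \ref{one} does not need F\"uredi's theorem. There is only one selection per player, so $\sum w_i^2\ge1/p$, and this is exactly what a random greedy choice requires to reach the constant $k^2-k+1$.

Third, shifts need no topology of their own, because an employee is hungry for the shifts she does \emph{not} work. Thus we bypass, and do not reprove, the auxiliary dual Sperner theorem of \cite{NSZ}.

Several ingredients are borrowed. Families of shifted grids, of which any point can spoil only a few, go back to Kolmogorov \cite{Kol} and Ostrand \cite{Ost}. Averaging the players' choices is an idea of Gale \cite{Gale}, who used constant weights. The map to which we apply Brouwer's theorem is modeled on that of Nash \cite{Nash}. The sources of the counting arguments are given in the next section.

\section{Preliminaries on weighted hypergraphs}

A \emph{hypergraph} is a list $e_1,\dots,e_p$ of non-empty subsets, called \emph{edges}, of a finite vertex set $V$. Repetitions are allowed. It is \emph{$k$-partite} if $V$ is split into $k$ parts and each edge has exactly one vertex in each part. A \emph{matching} is a collection of pairwise disjoint edges.

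Given weights $w_i\ge0$ on the edges, the \emph{demand} for a vertex $v$ is $D_v=\sum_{i:\,v\in e_i}w_i$. Let $N_i$ be the total weight of the edges that meet $e_i$, including $e_i$ itself. If $|e_i|\le k$ and all demands are at most $L$, then
\begin{equation}\label{nbr}
N_i\le w_i+k(L-w_i)=kL-(k-1)w_i.
\end{equation}

The first lemma uses the random proof of the Caro--Wei bound (see \cite{AS}), in the weighted form that Anegg, Angelidakis and Zenklusen \cite{AAZ} applied to matchings.

\begin{lemma}\label{random}
Suppose that $p$ edges of size at most $k$ have total weight $1$, and all demands are at most $k/p$. Then there is a matching of size at least $\frac{p}{k^2-k+1}$.
\end{lemma}

\begin{proof}
Draw an infinite sequence of independent indices, each equal to $i$ with probability $w_i$. Keep $e_i$ if it is the first to be drawn among the edges that meet it. The kept edges form a matching, and an edge of weight $w_i>0$ is kept with probability $w_i/N_i$. Summing over these edges, the expected size of the matching is
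$$\sum\frac{w_i}{N_i}\ \ge\ \frac1{\sum w_iN_i}\ \ge\ \frac1{k^2/p-(k-1)\sum w_i^2}\ \ge\ \frac p{k^2-k+1}.$$
The three steps use the Cauchy--Schwarz inequality, then \eqref{nbr}, then $\sum w_i^2\ge1/p$.
\end{proof}

The other two lemmas are not needed for Theorem \ref{one}. Both are known, and we include their standard proofs so that the whole argument can be read here.

\begin{lemma}[F\"uredi \cite{Fur}]\label{partite}
Let $k\ge2$. A $k$-partite hypergraph with total weight $W$ and all demands at most $1$ has a matching of size at least $\frac W{k-1}$.
\end{lemma}

\begin{proof}
We use induction on the number $p$ of edges, the case $p=0$ being trivial. The weightings with all demands at most $1$ form a polytope in $\mathbb R^p$, and we may assume that $w$ is an extreme point of maximum total weight. If some $w_i=0$, delete $e_i$ and apply induction. Otherwise, call $v$ \emph{tight} if $D_v=1$. Since $w$ is extreme, the linear forms $D_v$ of the tight vertices have rank $p$.

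Suppose that all $w_i<\frac1{k-1}$. Then each tight vertex lies in at least $k$ edges, so each part has at most $p/k$ tight vertices. To reach rank $p$, each part must have exactly $p/k$, and their $p$ forms must be independent. But then the tight vertices of any one part meet all the edges, so their forms add up to $w_1+\dots+w_p$. Two parts now give a linear dependence, a contradiction.

Hence some $w_i\ge\frac1{k-1}$, and $N_i\le k-1$ by \eqref{nbr}. Put $e_i$ in the matching and apply induction to the edges disjoint from it, whose total weight is at least $W-(k-1)$.
\end{proof}

\begin{lemma}[cf.\ Lov\'asz \cite{Lov}]\label{greedy}
Suppose that $|V|=kn$, the total weight is $1$, and all demands are at least $1/n$. Then $V$ is covered by at most $n(1+\ln k)$ edges.
\end{lemma}

\begin{proof}
Choose edges one at a time. If a set $U$ of $u>0$ vertices is still uncovered, then $\sum_iw_i|e_i\cap U|\ge u/n$, so we can choose an edge containing at least $\lceil u/n\rceil$ of them. Number the vertices $kn,\dots,2,1$ in the order in which they get covered, and charge $1/\lceil j/n\rceil$ to vertex $j$. The vertices covered in the step above have $j\le u$, so together they are charged at least $1$. The number of steps is therefore at most the total charge, which is $n(1+\frac12+\dots+\frac1k)\le n(1+\ln k)$.
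\end{proof}

\section{Shifted roundings of divisions}

We use Brouwer's theorem in its usual form: a continuous map from a non-empty compact convex subset of $\mathbb R^d$ to itself has a fixed point.

\begin{proof}[Proof of Theorem \ref{demand}]
Record a division by the vector $x=(x_v)$ of lengths of its pieces. Let $P$ be the set of divisions in which all but the first $q$ pieces of each cake are empty. It is a product of $c$ simplices. Only the cuts $t_1,\dots,t_{q-1}$ of each cake vary on $P$, and we call these $c(q-1)$ cuts \emph{free}. Fix an integer $m\ge n$.

\smallskip
\emph{Rounding.} Player $i\in\{1,\dots,p\}$ replaces every cut $t$ by
$$r_i(t)=\frac1m\Big\lfloor mt+\frac i{p+1}\Big\rfloor.$$
The function $r_i$ is non-decreasing, fixes $0$ and $1$, and moves each point by less than $1/m$. So it turns $x$ into a nearby division $r_i(x)$. Empty pieces stay empty, and pieces of length at least $1/m$ stay non-empty. For each division, fix a hungry selection that player $i$ accepts in it, and let $e_i(x)$ be the selection fixed for $r_i(x)$.

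\smallskip
\emph{Weights.} Writing $\|\cdot\|$ for the distance to the nearest integer, put
$$a_i(x)=\prod_{t\text{ a free cut of }x}\Big\|mt+\frac i{p+1}\Big\|.$$
Each free cut gives a zero factor for at most one player. Since $p>c(q-1)$, some $a_i(x)$ is positive, and we may define
$$w_i(x)=\frac{a_i(x)}{a_1(x)+\dots+a_p(x)},\qquad D_v(x)=\sum_{i:\,v\in e_i(x)}w_i(x).$$
Each $w_i$ is continuous, and $e_i$ is constant near any point where $w_i>0$. Hence each $D_v$ is continuous on $P$.

Let $v$ be an empty piece of $x$, and let $u$ be a longest piece of the same cake, so that $x_u\ge1/n\ge1/m$. In $r_i(x)$ the piece $v$ is empty and $u$ is not, so $v\in e_i(x)$ implies $u\in e_i(x)$. Thus
\begin{equation}\label{empty}
D_v(x)\le D_u(x).
\end{equation}

\smallskip
\emph{A fixed point.} We lengthen the pieces that are in low demand. In each cake, let $g_v(x)=\max\{0,\,s/q-D_v(x)\}$ for the first $q$ pieces $v$, let $G(x)$ be the sum of these $q$ numbers, and replace the lengths of these pieces by
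$$\frac{x_v+g_v(x)}{1+G(x)}.$$
Doing this in all cakes at once defines a continuous map $P\to P$. Let $x$ be a fixed point, and consider any one cake. Its first $q$ pieces satisfy $g_v(x)=G(x)x_v$.

If $G(x)>0$, then every non-empty piece has $g_v(x)>0$, so its demand is less than $s/q$. By \eqref{empty}, the same is true of the empty pieces. If $G(x)=0$, then each of the first $q$ pieces has demand at least $s/q$. The demands in a cake add up to at most $s$, so none of them exceeds $s/q$. In both cases $D_v(x)\le s/q$ for every piece $v$.

\smallskip
\emph{The limit.} We now have a fixed point $x^m$ for each $m\ge n$. Pass to a subsequence along which $x^m$ converges to a division $x^*$ and the corresponding selections $e_1,\dots,e_p$ do not depend on $m$. Each player's rounding of $x^m$ also converges to $x^*$, so by closedness player $i$ accepts $e_i$ in $x^*$. The weights from any one term of the subsequence are as required.
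\end{proof}

\section{Allocating several pieces of a single cake}\label{sec:one}

With one cake, we use as many pieces as there are players.

\begin{proof}[Proof of Theorem \ref{one}]
Apply Theorem \ref{demand} with $c=1$, $s=k$ and $q=p$. We obtain a division and one acceptable selection per player, weighted so that the total weight is $1$ and all demands are at most $k/p$. By Lemma \ref{random}, at least $\lceil\frac p{k^2-k+1}\rceil$ of these selections are pairwise disjoint.
\end{proof}

\section{Dividing several cakes}\label{sec:many}

Selections of one piece per cake form a $k$-partite hypergraph whose parts are the cakes.

\begin{proof}[Proof of Theorem \ref{many}]
Let $q=\lceil p/k\rceil$, so that $q\le n$ and $p>k(q-1)$. Apply Theorem \ref{demand} with $c=k$ and $s=1$, and multiply the weights by $q$. The total weight is now $q$, and all demands are at most $1$. By Lemma \ref{partite}, the selections of at least $\lceil\frac q{k-1}\rceil\ge\lceil\frac p{k(k-1)}\rceil$ players are pairwise disjoint.
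\end{proof}

\section{Assigning shifts to employees}\label{sec:shifts}

To treat the days as cakes, we let each employee select her time off.

\begin{proof}[Proof of Theorem \ref{shifts}]
Replace every acceptable selection by its complement, which has $n-1$ shifts on each day. The new preferences are closed. If a selection uses an empty shift on every day that has one, then its complement contains all non-empty shifts of those days, and is therefore hungry. So Theorem \ref{demand} applies with $c=k$, $s=n-1$ and $q=n$, and bounds the demands of the complements by $1-1/n$.

Passing back to the original selections, we obtain a division and one acceptable selection per employee, weighted so that the total weight is $1$ and all demands are at least $1/n$. By Lemma \ref{greedy}, at most $n(1+\ln k)$ of these selections cover all the shifts.

The $n$ demands of each day add up to $1$, so they all equal $1/n$. When $k=2$, Lemma \ref{partite} with the weights $nw_i$ gives $n$ pairwise disjoint selections, and these cover all $2n$ shifts.
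\end{proof}

\end{document}
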